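\documentclass{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Rn}{\mathbb R^n}
\renewcommand{\phi}{\varphi}
\newcommand{\ophi}{\overline\varphi}
\newcommand{\hphi}{\widehat\varphi}

\begin{document}

\title[The Sobolev inequality in Musielak-Orlicz spaces]{A short proof of the sharp Sobolev inequality in Musielak-Orlicz spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{46E35, 46E30}
\keywords{Musielak-Orlicz spaces, Sobolev conjugate, Riesz potentials, weak-type inequalities}

\begin{abstract}
An elementary proof is given of the Sobolev inequality of Cianchi and Diening in Musielak-Orlicz spaces, with the same sharp Sobolev conjugate. The underlying weak-type inequality for Riesz potentials is derived from a pointwise inequality of Young type and Fubini's theorem. Maximal functions, covering theorems and duality play no role, and the Orlicz case is not presupposed. The inequalities in domains follow as well. A point in the formulation of the decay condition at infinity is also clarified.
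\end{abstract}

\maketitle

\section{Introduction}

The Musielak-Orlicz space $L^{\phi(\cdot)}(\Rn)$ measures integrability through a convex function $\phi(x,\cdot)$ which may change from point to point. Orlicz spaces, variable exponent spaces and double-phase spaces correspond to the choices
\[
\phi(x,t)=A(t),\qquad \phi(x,t)=t^{p(x)},\qquad \phi(x,t)=t^p+a(x)t^q .
\]
Accounts of their theory can be found in \cite{DHHR,HH19}.

Sobolev inequalities were first understood for each model separately. The optimal Orlicz target for an Orlicz-Sobolev space was determined in \cite{Cia96,Cia97}, and variable exponents are treated in \cite{Die04,HH08}. Results for general $\phi$, under additional restrictions on its regularity or growth, appear in \cite{Fan12,HH17,MMOS}. These restrictions were removed by Cianchi and Diening \cite[Theorem 3.1]{CD}. Under the standard conditions (A0), (A1), (A2), and a necessary integrability condition near zero, they proved that
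\begin{equation}\label{intro1}
\|u\|_{L^{\phi_n(\cdot)}(\Rn)}\le c\,\|\nabla u\|_{L^{\phi(\cdot)}(\Rn)}
\end{equation}
for functions $u$ whose level sets $\{|u|>t\}$, $t>0$, have finite measure. Here $\phi_n(x,\cdot)$ is the optimal Orlicz-Sobolev conjugate of a normalized version of $\phi(x,\cdot)$.

The bulk of the proof in \cite{CD}, the only one we know of, is a weak-type inequality for Riesz potentials, which takes nine lemmas. The truncated Riesz kernel is estimated in the dual Musielak-Orlicz norm. This yields a bound by the maximal function in the manner of Hedberg \cite{Hed72}, which is related to $\phi_n$ through a result of \cite{CS98}. A Jensen-type inequality from \cite{HH19} and Besicovitch's covering theorem complete the argument.

The aim of this note is to prove \eqref{intro1} without any of these tools. We use a single property of the normalized function $\psi$, namely that
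\[
\psi(x,t)<|x-y|^{-n}\quad\text{implies}\quad \psi(y,\gamma t)\le\psi(x,t)
\]
for some constant $\gamma$. The Sobolev conjugate $\Psi$ of $\psi$ inherits this property. Moreover, if $F=\psi(\cdot,f)$ has integral at most $1$ and $r=\Psi(x,t)^{-1/n}$, then the Riesz potential of $f\ge0$ obeys
\begin{equation}\label{intro2}
I_1f(x)\le c\,t\bigg(1+\int_{B(x,r)}\Big(\frac r{|x-y|}\Big)^{n-1}F(y)\,dy\bigg).
\end{equation}
The formula defining $\Psi$ emerges in the proof of \eqref{intro2} as the integral of the radii of a family of balls. Since the last term in \eqref{intro2} is linear in $F$, the weak-type inequality follows on integrating in $x$. The whole argument is contained in Section \ref{sec:riesz} and the first half of Section \ref{sec:proof}. Apart from basic facts on weak derivatives, the only result it quotes is the classical potential estimate for $W^{1,1}$ functions in a ball.

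Several ingredients are borrowed. The normalization is due to Harjulehto and H\"ast\"o \cite{HH17}. The route through a weak-type inequality and Maz'ya's truncation method \cite{Maz11} is that of \cite{CD}, and so is the change of variables in Lemma \ref{inherit}. Splitting $f(y)$ at a height depending on $|x-y|$ is a common device in this field, see e.g.\ \cite{MMOS}. Bounding the far part of a potential uniformly and its near part in $L^1$ goes back to the classical proof of the weak-type inequality in Lebesgue spaces \cite[Chapter V, \S1]{Ste70}. Our contribution is Lemma \ref{pointwise} and its use in place of maximal functions and coverings.

One point of the statement needs care. Several forms of the decay condition (A2) are listed in \cite{CD} as equivalent. We adopt one half of the form which compares $\phi$ with its upper limit at infinity. The two-point form is covered too, but it requires a proviso on how that upper limit is taken. Without the proviso, inequality \eqref{intro1} can fail; see Remark \ref{decay} and Example \ref{counter}. Definitions and numbering from \cite{CD} refer to its arXiv version.

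\section{Generalized Young functions and their normalization}\label{sec:background}

Throughout, $n\ge2$, $B(x,r)$ is the open ball with center $x$ and radius $r$, and $\omega_n=|B(0,1)|$. For a non-decreasing function $G$ we set $G^{-1}(t)=\inf\{\tau\ge0: G(\tau)\ge t\}$, with $\inf\emptyset=\infty$.

By a Young function we mean a convex, left-continuous function $A:[0,\infty)\to[0,\infty]$ with $A(0)=0$, which is neither identically $0$ nor identically $\infty$ on $(0,\infty)$. We put $A(\infty)=\infty$. The quotient $A(t)/t$ is non-decreasing. This fact and left-continuity give
\begin{equation}\label{inverse}
A(t)\le m\iff t\le A^{-1}(m)\qquad\text{for $0<m<\infty$.}
\end{equation}
A generalized Young function $\phi(x,t)$ is measurable in $x\in\Rn$, and a Young function in $t$ for a.e.\ $x$. Inverses are taken with respect to $t$. The space $L^{\phi(\cdot)}(\Omega)$ consists of the measurable functions $f$ for which the norm
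\[
\|f\|_{L^{\phi(\cdot)}(\Omega)}=\inf\bigg\{\lambda>0:\int_\Omega\phi\Big(x,\frac{|f(x)|}\lambda\Big)\,dx\le1\bigg\}
\]
is finite. We also set
\begin{equation}\label{phiinf}
\phi_\infty(t)=\limsup_{|x|\to\infty}\phi(x,t).
\end{equation}
As in \cite{HHJ}, ``for a.e.\ $x,y$'' means for all $x,y$ outside a null set. Exceptional null sets are discarded in upper limits.

\begin{definition}
Let $\beta\in(0,1]$. We consider the following conditions on $\phi$.
\begin{enumerate}
\item[(A0)] $\beta\le\phi^{-1}(x,1)\le1/\beta$ for a.e.\ $x$.
\item[(A1)] $\beta\phi^{-1}(x,m)\le\phi^{-1}(y,m)$ for every ball $B$ with $|B|\le1$, a.e.\ $x,y\in B$, and every $m\in[1,1/|B|]$.
\item[(A2)] There is a nonnegative $h\in L^1(\Rn)$ such that, for a.e.\ $x$,
\[
\phi_\infty(\beta t)\le\phi(x,t)+h(x)\qquad\text{whenever $\phi(x,t)\le1$.}
\]
\end{enumerate}
\end{definition}

Condition (A2) is the second of the two inequalities forming condition (A2$''$) of \cite{CD}.

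Assume (A0). Following \cite{HH17,CD}, let $\phi_0(x,t)=\max\{\phi(x,\phi^{-1}(x,1)t),\,2t-1\}$, and define
\begin{equation}\label{normal}
\begin{gathered}
\ophi(x,t)=\hphi(x,t)=2\phi_0(x,t)-1\qquad\text{if $t\ge1$,}\\
\ophi(x,t)=\limsup_{|z|\to\infty}\phi_0(z,t),\qquad \hphi(x,t)=t\qquad\text{if $0\le t<1$.}
\end{gathered}
\end{equation}
Since $\phi_0(x,1)=1$, both $\ophi$ and $\hphi$ lie between $2t-1$ and $t$ on $[0,1]$, where they do not depend on $x$. Their slope at $t=1$ is at most $2$ from the left and at least $4$ from the right. Hence they are generalized Young functions.

By \eqref{inverse} and convexity, $\phi(x,\phi^{-1}(x,1)t)\ge t$ for $t>1$. Thus $\phi(x,\beta t)\le\phi_0(x,t)\le\phi(x,2t/\beta)$ for all $t\ge0$, and consequently
\begin{alignat}{2}
\phi(x,\beta t)&\le\ophi(x,t)\le\phi(x,4t/\beta)&\qquad&\text{if $t\ge1$,}\label{large}\\
\phi_\infty(\beta t)&\le\ophi(x,t)\le\phi_\infty(2t/\beta)&&\text{if $t<1$.}\label{small}
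\end{alignat}

Our proofs rest on the next condition, a global variant of the formulations of (A1) without inverses that are discussed in \cite{HH19,HHJ}.

\begin{definition}
Let $\gamma\in(0,1]$. A generalized Young function $\psi$ will be called $\gamma$-balanced if, for a.e.\ $x,y\in\Rn$ with $x\ne y$ and every $t\ge0$,
\begin{equation}\label{B}
\psi(x,t)<|x-y|^{-n}\quad\Longrightarrow\quad\psi(y,\gamma t)\le\psi(x,t).
\end{equation}
\end{definition}

\begin{lemma}\label{reduction}
Let $\phi$ satisfy {\rm(A0)} and {\rm(A1)}, and let $\gamma=\beta^3/4$. Then $\ophi$ and $\hphi$ are $\gamma$-balanced, and
\begin{equation}\label{normhat}
\|f\|_{L^{\hphi(\cdot)}(\Omega)}\le\gamma^{-1}(1+|\Omega|)\,\|f\|_{L^{\phi(\cdot)}(\Omega)}\qquad\text{if $|\Omega|<\infty$.}
\end{equation}
If {\rm(A2)} holds too, then
\begin{equation}\label{normbar}
\|f\|_{L^{\ophi(\cdot)}(\Rn)}\le\gamma^{-1}(1+\|h\|_{L^1(\Rn)})\,\|f\|_{L^{\phi(\cdot)}(\Rn)}.
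\end{equation}
\end{lemma}

\begin{proof}
Let $\psi$ be either $\ophi$ or $\hphi$, and suppose that $m=\psi(x,t)<|x-y|^{-n}$. If $\gamma t\le1$, then $\psi(y,\gamma t)=\psi(x,\gamma t)\le m$. Otherwise $m\ge1$. The points $x,y$ lie in a ball $B$, with rational center and radius, such that $|B|\le|x-y|^n\le1/m$. By \eqref{large}, $\phi(x,\beta t)\le m$. By (A1) and \eqref{inverse}, $\phi(y,\beta^2t)\le m$. By \eqref{large} again, $\psi(y,\gamma t)\le m$. This proves \eqref{B}.

Next, we claim that
\[
\hphi(x,\gamma t)\le\phi(x,t)+1\quad\text{and, under (A2),}\quad\ophi(x,\gamma t)\le\phi(x,t)+h(x).
\]
If $\gamma t\ge1$, this follows from \eqref{large}. If $\gamma t<1$, both left-hand sides are at most $1$, so only the second inequality with $\phi(x,t)\le1$ remains. It follows from \eqref{small} and (A2). Integration and convexity now yield \eqref{normhat} and \eqref{normbar}.
\end{proof}

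\section{Main results}\label{sec:main}

Given a generalized Young function $\psi$ and $\alpha\in(0,n)$, set
\begin{equation}\label{conj}
H(x,s)=\bigg(\int_0^s\Big(\frac\tau{\psi(x,\tau)}\Big)^{\frac\alpha{n-\alpha}}d\tau\bigg)^{\frac{n-\alpha}n},\qquad
\Psi(x,t)=\psi\big(x,H^{-1}(x,t)\big).
\end{equation}
When $H(x,\cdot)$ is finite-valued for a.e.\ $x$, we call $\Psi$ the conjugate of order $\alpha$ of $\psi$. In this case $H(x,\cdot)$ is continuous and concave, and vanishes at $0$. Hence $\Psi$ is a generalized Young function, and $0<\Psi(x,t)\le\infty$ for $t>0$.

For an open set $\Omega$, let $V^{1,\phi(\cdot)}(\Omega)$ be the space of all $u\in W^{1,1}_{\rm loc}(\Omega)$ with $|\nabla u|\in L^{\phi(\cdot)}(\Omega)$. The space $V^{1,\phi(\cdot)}_d(\Rn)$ consists of those $u\in V^{1,\phi(\cdot)}(\Rn)$ such that $|\{|u|>t\}|<\infty$ for all $t>0$. The space $V^{1,\phi(\cdot)}_0(\Omega)$ consists of the functions whose extension by zero belongs to $V^{1,\phi(\cdot)}(\Rn)$.

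\subsection{The inequality in the whole space}
Assume that
\begin{equation}\label{conv0}
\int_0\Big(\frac t{\phi_\infty(t)}\Big)^{\frac1{n-1}}dt<\infty .
\end{equation}
By \eqref{small}, the function $\ophi$ then has a conjugate of order $1$. This is the Sobolev conjugate $\phi_n$ of \cite{CD}.

\begin{theorem}\label{main}{\rm\bf[Sobolev inequality]}
Let $\phi$ be a generalized Young function fulfilling {\rm(A0)}, {\rm(A1)}, {\rm(A2)} and \eqref{conv0}. Then every $u\in V^{1,\phi(\cdot)}_d(\Rn)$ belongs to $L^{\phi_n(\cdot)}(\Rn)$, and
\begin{equation}\label{main1}
\|u\|_{L^{\phi_n(\cdot)}(\Rn)}\le c(n)\,\beta^{-12}\big(1+\|h\|_{L^1(\Rn)}\big)\,\|\nabla u\|_{L^{\phi(\cdot)}(\Rn)}.
\end{equation}
Moreover, even without {\rm(A2)}, there is a constant $c=c(n,\beta)>0$ such that
\begin{equation}\label{main2}
\int_{\Rn}\phi_n(x,c|u|)\,dx\le\int_{\Rn}\ophi(x,|\nabla u|)\,dx
\end{equation}
whenever $u\in V^{1,\ophi(\cdot)}_d(\Rn)$ and the right-hand side is at most $1$. In particular, if $\phi=\ophi$, then \eqref{main1} holds with a constant depending only on $n$ and $\beta$.
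\end{theorem}

\begin{remark}\label{decay}
Condition (A2) is used only through the inclusion \eqref{normbar} of $L^{\phi(\cdot)}$ in $L^{\ophi(\cdot)}$. The proof in \cite{CD} starts from the equality of these spaces, so ours applies whenever that one does.

The decay condition is first introduced in \cite{CD} in a two-point form: for every $s>0$ there exist $\beta\in(0,1]$ and $h\in L^1(\Rn)\cap L^\infty(\Rn)$ such that
\begin{equation}\label{twopoint}
\beta\phi^{-1}(x,m)\le\phi^{-1}(y,m)\qquad\text{for a.e.\ $x,y$ and all $m\in[h(x)+h(y),s]$.}
\end{equation}
Assume \eqref{twopoint} with $s=1$, and (A0) with the same $\beta$. Replacing $h$ by $|h|+e^{-|x|}$, we may suppose that $h>0$. Let $\phi(x,t)\le1$ and $m=\phi(x,t)+h(x)+h(y)$. If $m\le1$, then \eqref{inverse} and \eqref{twopoint} give $\phi(y,\beta t)\le m$. If $m>1$, then (A0) gives $t\le1/\beta$ and $\phi(y,\beta^2t)\le1$. In either case,
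\[
\phi(y,\beta^2t)\le\phi(x,t)+h(x)+h(y).
\]
If $h$ tends to $0$ at infinity, letting $|y|\to\infty$ yields (A2), with $\beta^2$ in place of $\beta$. For an arbitrary $h$ the same is true, provided that the upper limits in \eqref{phiinf} and \eqref{normal} are taken along a sequence of non-exceptional points on which $h$ tends to $0$. Such a sequence exists because $h\in L^1(\Rn)$, and our proofs are unaffected by this choice. With this reading, Theorem \ref{main} holds for every $\phi$ satisfying (A0), (A1), \eqref{twopoint} and \eqref{conv0}.
\end{remark}

\begin{example}\label{counter}{\bf[The proviso is needed]}
Let $E$ be an unbounded open set of finite measure. Put $\phi(x,t)=\max\{t,t^2\}$ for $x\in E$, and $\phi(x,t)=t^2$ otherwise. Conditions (A0), (A1) and \eqref{twopoint} hold with $\beta=1$ and $h=\chi_E$. Unrestricted upper limits give $\phi_\infty(t)=\ophi(x,t)=t$ for $t\le1$. Thus \eqref{conv0} holds, and $\phi_n(x,t)=t^{n/(n-1)}$ for $t\le1$. The function $u(x)=(1+|x|)^{1-n}$ has a bounded, square integrable gradient, and hence belongs to $V^{1,\phi(\cdot)}_d(\Rn)$. However, $u\notin L^{\phi_n(\cdot)}(\Rn)$. This phenomenon differs from the flaw in \eqref{twopoint} corrected in \cite{HHS}, which does not arise under (A0).
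\end{example}

\subsection{Inequalities in domains}
The function $\hphi$ always has a conjugate of order $1$, denoted by $\phi_{n,\diamond}$. Our method also gives the Sobolev-Poincar\'e inequalities of \cite[Section 3.2]{CD}, where the definition of a John domain is recalled. We write $u_\Omega$ for the mean value of $u$ over $\Omega$.

\begin{theorem}\label{domains}{\rm\bf[Sobolev-Poincar\'e inequalities]}
Let $\phi$ fulfill {\rm(A0)} and {\rm(A1)}.

{\rm(i)} If $\Omega$ is open and $|\Omega|<\infty$, then
\[
\|u\|_{L^{\phi_{n,\diamond}(\cdot)}(\Omega)}\le c(n,\beta,|\Omega|)\,\|\nabla u\|_{L^{\phi(\cdot)}(\Omega)}\qquad\text{for $u\in V^{1,\phi(\cdot)}_0(\Omega)$.}
\]

{\rm(ii)} If $\Omega$ is a bounded John domain, then
\[
\|u-u_\Omega\|_{L^{\phi_{n,\diamond}(\cdot)}(\Omega)}\le c(\beta,\Omega)\,\|\nabla u\|_{L^{\phi(\cdot)}(\Omega)}\qquad\text{for $u\in V^{1,\phi(\cdot)}(\Omega)$.}
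\]
\end{theorem}

\section{A weak-type estimate for Riesz potentials}\label{sec:riesz}

Only $\alpha=1$ is needed for the theorems above, but any $\alpha\in(0,n)$ can be treated at no extra cost. Let
\[
I_\alpha f(x)=\int_{\Rn}\frac{f(y)}{|x-y|^{n-\alpha}}\,dy,
\]
and set $\kappa=n\omega_n/\alpha$, so that
\begin{equation}\label{ball}
\int_{B(x,R)}\frac{dy}{|x-y|^{n-\alpha}}=\kappa R^\alpha .
\end{equation}
In this section $\psi$ is a $\gamma$-balanced generalized Young function for which $H$ is finite-valued, and $\Psi$ is its conjugate of order $\alpha$, as in \eqref{conj}. Also, $f:\Rn\to[0,\infty)$ is measurable, and $F(y)=\psi(y,f(y))$.

\begin{theorem}\label{weak}{\rm\bf[Weak-type inequality]}
Let $c_0=\gamma^3(\kappa+2)^{-2}$. If $\int_{\Rn}F\,dy\le1$, then
\[
\int_{\{I_\alpha f\ge t\}}\Psi(x,c_0t)\,dx\le\int_{\Rn}F\,dy\qquad\text{for $t>0$.}
\]
\end{theorem}

With $\psi=\ophi$, and after rescaling $f$ by the constant in \eqref{normbar}, this is \cite[Theorem 4.1]{CD}. The proof requires two lemmas.

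\begin{lemma}\label{inherit}
The function $\Psi$ is $\gamma$-balanced.
\end{lemma}

\begin{proof}
Let $\Psi(x,t)<|x-y|^{-n}$. Then $s=H^{-1}(x,t)$ is finite, and $H(x,s)\ge t$. By \eqref{B}, $\psi(y,\gamma\tau)\le\psi(x,\tau)$ for all $\tau\le s$. Therefore
\[
H(y,\gamma s)=\gamma\bigg(\int_0^s\Big(\frac\tau{\psi(y,\gamma\tau)}\Big)^{\frac\alpha{n-\alpha}}d\tau\bigg)^{\frac{n-\alpha}n}\ge\gamma H(x,s)\ge\gamma t .
\]
Hence $H^{-1}(y,\gamma t)\le\gamma s$, and $\Psi(y,\gamma t)\le\psi(y,\gamma s)\le\psi(x,s)=\Psi(x,t)$.
\end{proof}

\begin{lemma}\label{pointwise}
For a.e.\ $x$ and every $t>0$, with $r=\Psi(x,t)^{-1/n}\in[0,\infty)$, one has
\begin{equation}\label{point}
\gamma I_\alpha f(x)\le t\bigg(\kappa+\int_{\Rn}F\,dy+\int_{B(x,r)}\Big(\frac r{|x-y|}\Big)^{n-\alpha}F(y)\,dy\bigg).
\end{equation}
\end{lemma}

\begin{proof}
Fix $x$ and $t$. Let $s=H^{-1}(x,t)\in(0,\infty]$, so that $\psi(x,s)=r^{-n}$, and define
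\[
R(\tau)=\Big(\frac\tau{t\,\psi(x,\tau)}\Big)^{\frac1{n-\alpha}}\qquad\text{for $0<\tau<s$.}
\]
For these $\tau$ we have $H(x,\tau)<t$, and the integrand in \eqref{conj} is non-increasing. Thus
\begin{equation}\label{twofacts}
\int_0^sR(\tau)^\alpha\,d\tau\le1\cdot t
\qquad\text{and}\qquad
\tau\,\psi(x,\tau)^{-\alpha/n}\le H(x,\tau)<t .
\end{equation}
We claim that, for a.e.\ $y\neq x$, with $d=\max\{|x-y|,r\}$,
\begin{equation}\label{young}
\gamma f(y)\le\int_0^s\chi_{B(x,R(\tau))}(y)\,d\tau+t\,d^{\,n-\alpha}F(y).
\end{equation}
Consider the set
\[
J=\big\{\tau>0:\ t\,d^{\,n-\alpha}\,\psi(y,\tau/\gamma)<\tau\big\}.
\]
Since $\psi(y,\tau/\gamma)/\tau$ is non-decreasing, $J$ is either empty or an interval with left endpoint $0$.

Suppose that $\tau\in J$ and $\tau\le td^{-\alpha}$. Then $\psi(y,\tau/\gamma)<d^{-n}\le|x-y|^{-n}$. Hence \eqref{B}, with the roles of $x$ and $y$ exchanged, gives
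\begin{equation}\label{chain}
\psi(x,\tau)\le\psi(y,\tau/\gamma)<\frac{\tau}{t\,d^{\,n-\alpha}}\le d^{-n}\le\psi(x,s).
\end{equation}
It follows that $\tau<s$ and $R(\tau)>d\ge|x-y|$. Moreover, \eqref{chain} and the second inequality in \eqref{twofacts} show that $\tau d^\alpha<t$. In particular, $td^{-\alpha}\notin J$. As $J$ is an interval starting at $0$, the assumption $\tau\le td^{-\alpha}$ was therefore no restriction: every $\tau\in J$ satisfies $\tau<s$ and $y\in B(x,R(\tau))$.

Consequently, the integral in \eqref{young} is at least the length of $J$. If $\gamma f(y)\in J$, then this length is at least $\gamma f(y)$. If $\gamma f(y)\notin J$, then $\gamma f(y)\le t\,d^{\,n-\alpha}F(y)$. This proves \eqref{young}.

Now multiply \eqref{young} by $|x-y|^{\alpha-n}$ and integrate in $y$. By \eqref{ball} and \eqref{twofacts}, the first term contributes $\kappa\int_0^sR(\tau)^\alpha d\tau\le\kappa t$. In the second term, $d/|x-y|$ equals $1$ outside $B(x,r)$ and $r/|x-y|$ inside. Inequality \eqref{point} follows.
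\end{proof}

\begin{proof}[Proof of Theorem \ref{weak}]
Fix $t>0$, and set
\[
E=\{\gamma I_\alpha f\ge(\kappa+2)t\},\qquad r(x)=\Psi(x,t)^{-1/n},\qquad \rho(y)=\Psi(y,\gamma t)^{-1/n}.
\]
Since $\int_{\Rn}F\,dy\le1$, Lemma \ref{pointwise} tells us that
\begin{equation}\label{one}
1\le\int_{B(x,r(x))}\Big(\frac{r(x)}{|x-y|}\Big)^{n-\alpha}F(y)\,dy\qquad\text{for a.e.\ $x\in E$.}
\end{equation}
If $0<|x-y|<r(x)$, then $\Psi(x,t)<|x-y|^{-n}$, and two applications of Lemma \ref{inherit} yield
\[
\Psi(x,\gamma^2t)\le\Psi(y,\gamma t)\le\Psi(x,t).
\]
In other words, $\Psi(x,\gamma^2t)\le\rho(y)^{-n}$ and $r(x)\le\rho(y)$. Multiplying \eqref{one} by $\Psi(x,\gamma^2t)$, we thus obtain
\[
\Psi(x,\gamma^2t)\le\int_{\{y:\,|x-y|<\rho(y)\}}\frac{F(y)}{\rho(y)^\alpha\,|x-y|^{n-\alpha}}\,dy\qquad\text{for a.e.\ $x\in E$.}
\]
By Fubini's theorem and \eqref{ball},
\[
\int_E\Psi(x,\gamma^2t)\,dx\le\kappa\int_{\Rn}F\,dy .
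\]
To conclude, replace $t$ by $\gamma t/(\kappa+2)$, divide by $\kappa+2$, and use the convexity of $\Psi(x,\cdot)$.
\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{domains}}\label{sec:proof}

We use the classical estimate \cite[Lemma 7.16]{GT}: if $B$ is a ball and $v\in W^{1,1}(B)$, then $|v-v_B|\le C\,I_1(|\nabla v|\chi_B)$ a.e.\ in $B$, with $C=2^n/(n\omega_n)$. If $v\in W^{1,1}_{\rm loc}(\Rn)\cap L^1(\Rn)$, then its mean values over $B(0,k)$ tend to $0$ as $k\to\infty$. Hence
\begin{equation}\label{repr}
|v|\le C\,I_1(|\nabla v|)\qquad\text{a.e.}
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\psi$ and $\Psi$ be as in Section \ref{sec:riesz}, with $\alpha=1$. Let $u\in V^{1,\psi(\cdot)}_d(\Rn)$ be such that $\int_{\Rn}\psi(x,|\nabla u|)\,dx\le1$. For $j\in\mathbb Z$, set
\[
u_j=\min\{(|u|-2^j)_+,2^j\},\qquad U_j=\{2^j<|u|\le2^{j+1}\}.
\]
Then $|\nabla u_j|=|\nabla u|\chi_{U_j}$ a.e. The function $u_j$ is bounded and vanishes outside a set of finite measure, so \eqref{repr} applies to it. On $U_{j+1}$ we have $u_j=2^j$ and $|u|\le4\cdot2^j$. Theorem \ref{weak}, with $f=|\nabla u_j|$ and $t=2^j/C$, thus gives
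\[
\int_{U_{j+1}}\Psi\Big(x,\frac{c_0|u|}{4C}\Big)\,dx\le\int_{\{I_1f\ge t\}}\Psi(x,c_0t)\,dx\le\int_{U_j}\psi(x,|\nabla u|)\,dx .
\]
Summing over $j$ yields
\begin{equation}\label{modular}
\int_{\Rn}\Psi\Big(x,\frac{c_0|u|}{4C}\Big)\,dx\le\int_{\Rn}\psi(x,|\nabla u|)\,dx\le1 .
\end{equation}
By homogeneity,
\begin{equation}\label{normineq}
\|u\|_{L^{\Psi(\cdot)}(\Rn)}\le\frac{4C}{c_0}\,\|\nabla u\|_{L^{\psi(\cdot)}(\Rn)}\qquad\text{for all $u\in V^{1,\psi(\cdot)}_d(\Rn)$.}
\end{equation}
By Lemma \ref{reduction} we may choose $\psi=\ophi$ and $\gamma=\beta^3/4$, in which case $\Psi=\phi_n$. Then \eqref{modular} is \eqref{main2}, and \eqref{normineq} settles the case $\phi=\ophi$. Combining \eqref{normineq} with \eqref{normbar} gives \eqref{main1}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{domains}]
Choose $\psi=\hphi$, so that $\Psi=\phi_{n,\diamond}$. Part (i) follows from \eqref{normineq}, applied to the extension of $u$ by zero, and from \eqref{normhat}.

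In part (ii), $c$ denotes constants depending on $\beta$ and $\Omega$. By \cite[Lemma 8.2.1]{DHHR}, there is a ball $B\subset\Omega$ such that
\[
|v-v_B|\le c\,I_1(|\nabla v|\chi_\Omega)\qquad\text{a.e.\ in $\Omega$, for every $v\in W^{1,1}(\Omega)$.}
\]
Suppose that $v$ vanishes on a set of measure at least $|\Omega|/2$. Averaging over that set shows that $|v_B|\le c\int_\Omega|\nabla v|\,dy$. Since $\Omega$ is bounded, we infer that $|v|\le c\,I_1(|\nabla v|\chi_\Omega)$ a.e.\ in $\Omega$.

Let $m$ be a median of $u$ in $\Omega$. As $\hphi(x,t)\ge t$, inequality \eqref{normhat} ensures that $|\nabla u|\in L^1(\Omega)$. Hence the last estimate applies to all truncations of $(u-m)_+$ and $(u-m)_-$. Using it in place of \eqref{repr} in the proof of \eqref{normineq}, and then using \eqref{normhat}, we get
\[
\|u-m\|_{L^{\Psi(\cdot)}(\Omega)}\le c\,\|\nabla u\|_{L^{\phi(\cdot)}(\Omega)}.
\]
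Finally, $\Psi(x,1)=1$, whence $\|1\|_{L^{\Psi(\cdot)}(\Omega)}\le c$ and $t\le\Psi(x,t)+1$. Therefore
\[
\|u_\Omega-m\|_{L^{\Psi(\cdot)}(\Omega)}\le c\,\|u-m\|_{L^1(\Omega)}\le c\,\|u-m\|_{L^{\Psi(\cdot)}(\Omega)},
\]
and the triangle inequality completes the proof.
\end{proof}

\end{document}
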